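\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Hy{\mathbb H}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\title[Entire $p$-harmonic time functions]
{A Liouville-type theorem for $p$-harmonic time functions on Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire solutions with timelike gradient of the $p$-d'Alembert equation on Minkowski space,
for $p<1$. This equation is elliptic, but it degenerates at the light cone.
We show that a solution is affine, in every dimension, if its lapse is bounded between any two
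level sets, or if the lapse grows at most like a small power of the distance to the origin.
The Euclidean gradient is not assumed to be bounded. Some restriction on the lapse is necessary,
since positive non-affine entire solutions exist.
The proof combines the subharmonicity of a power of the lapse with an interior estimate that is
uniform under Lorentz boosts. The method also applies to first-order mean field game systems.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the entire solutions of the $p$-d'Alembert equation
\begin{equation}\label{main}
\partial_t\bigl(\|Du\|^{p-2}\partial_tu\bigr)-\dv\bigl(\|Du\|^{p-2}\nabla u\bigr)=0
\quad\text{in }\R^{1+n},
\end{equation}
where $p<1$ and $n\ge1$. We write $X=(t,x)\in\R\times\R^n$ and $D=(\partial_t,\nabla)$.
Single bars denote Euclidean norms, and
$$\|\xi\|=\bigl(\xi_0^2-|\xi'|^2\bigr)^{1/2}\quad\text{for }\xi\in\mathcal C:=\{(\xi_0,\xi'):\ \xi_0>|\xi'|\}.$$
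By a solution we always mean a $C^2$ function with $Du\in\mathcal C$ everywhere.
Its level sets form a spacelike foliation, whose \emph{lapse} is
$$L=\|Du\|^{-1}.$$

The operator in \eqref{main} appeared in work of Mondino and Suhr~\cite{MS}.
Unlike the wave operator, it is elliptic on functions with timelike gradient~\cite{BBC}.
Braun, Gigli, McCann, Ohanyan and S\"amann~\cite{BGMOS} used this fact, together with a Bochner identity,
to give an elliptic proof of the Lorentzian splitting theorems. Solutions of the equation have since been applied to the
rigidity of cosmological spacetimes~\cite{Oh} and to the regularity of isometries~\cite{Br2}.
We refer to~\cite{Br1} for a survey.

Two classical results indicate what one may expect of entire solutions.
When $p=1$, the level sets of a solution of \eqref{main} are maximal hypersurfaces. They are therefore
hyperplanes, by the theorem of Calabi~\cite{Ca} and Cheng and Yau~\cite{CY}.
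In Euclidean space, an entire $p$-harmonic function ($p>1$) with bounded gradient is affine,
as follows by scaling from the interior $C^{1,\alpha}$ estimate (see e.g.~\cite{To}).
In Lorentzian signature the triangle inequality is reversed, and the role of Lipschitz functions is played by
\emph{steep} functions, that is, those with bounded lapse. The Liouville problem for \eqref{main} is thus to decide whether
every steep entire solution is affine.

If $Du$ stays in a compact subset of $\mathcal C$, the answer follows from Moser's Harnack
inequality~\cite{Mo}. If $L$ attains its supremum, it follows from the Bochner identity.
In general neither argument applies. Even a two-sided bound on $L$ leaves $Du$ free to move along a hyperboloid,
and the ellipticity ratio of \eqref{main}, which is of order $(L\partial_tu)^4$, is then uncontrolled.
We are not aware of an earlier answer in any dimension, nor of a place where the question is recorded as a conjecture.
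We answer it under hypotheses weaker than steepness.

\begin{thm}\label{thm1}
Let $p<1$ and $n\ge1$. There exists $\eps=\eps(n,p)>0$ such that a solution $u$ of \eqref{main} is affine
whenever one of the following conditions holds:
\smallskip

(i) $L$ is bounded on $u^{-1}(J)$, for each compact interval $J$ contained in the range of $u$;
\smallskip

(ii) $L(X)\le C(1+|X|)^\eps$ in $\R^{1+n}$, for some $C>0$.
\smallskip

\noindent In particular, every steep entire solution is affine.
\end{thm}

\begin{rem}\label{rem1}
(a) In contrast with the case $p=1$, the conclusion is false without a condition on the lapse,
for every $p<1$ and $n\ge1$, even for positive solutions. Indeed, let $y:\R\to(-1,1)$ solve
$$y'=-\frac{(1-p)(1-y^2)^2}{1+(1-p)y^2},\qquad y(0)=0,$$
and set
$$u(t,x)=\exp\Bigl(t+\int_0^{x_1}y(s)\,ds\Bigr).$$
Then $\|Du\|=u\sqrt{1-y^2}$. Equation \eqref{main} reduces to
$\bigl(y(1-y^2)^{(p-2)/2}\bigr)'=(p-1)(1-y^2)^{p/2}$, which is the above ODE.
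On each level set of this solution the lapse grows only like $|x_1|^{1/2}$.
\smallskip

(b) The function $(t^2-|x|^2)^{\gamma/2}$ with $\gamma=1+n/(1-p)$ solves the equation in the cone $\{t>|x|\}$,
and it satisfies condition (i) there. So this condition does not by itself force local rigidity.
\smallskip

(c) Locally Lipschitz weak solutions whose gradient is locally uniformly future timelike
are smooth, by \cite[Theorem~3.1]{Oh}. Theorem~\ref{thm1} therefore covers them as well.
\smallskip

(d) When $n=1$, an upper bound on $\|Du\|$ also forces $u$ to be affine. To see this, define $v$ by
$v_x=\|Du\|^{p-2}u_t$ and $v_t=\|Du\|^{p-2}u_x$. Then $(t,x)\mapsto v(x,t)$ solves \eqref{main} with the exponent
$p/(p-1)<1$, and its lapse is bounded by $\sup\|Du\|^{1-p}$.
We do not know whether an upper bound suffices when $n\ge2$.
Our $\eps$ comes from a compactness argument, and its optimal value also remains open.
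\end{rem}

The proof rests on two one-sided properties. First, the power $L^{3-p}$ is a subsolution of a linear elliptic equation
(Lemma~\ref{lemboch}). Hence, near a point where $L$ is almost maximal, $u$ is almost affine on any ball
where its Hessian is under control. Second, an upper bound on $L$ bounds $u$ from below in the future of such a ball, and from above in its past.
A barrier turns these inequalities into two-sided bounds on much larger balls (Lemma~\ref{lemprop}).
Control of the Hessian can therefore not be lost at any finite scale (Lemma~\ref{lemest}).
All of this takes place in the rest frame of the chosen point, so the size of the boost plays no role.

Several ingredients are known. The Bochner identity is a form of the one in~\cite{BGMOS}.
Absorbing a quadratic gradient term by passing to a large power is a classical device;
see~\cite{FPS} for its use in a Liouville theorem.
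Squeezing a function between cones along an almost extremal line goes back to the splitting theorems~\cite{Es}
and to the theory of infinity harmonic functions~\cite{CE}.
We also use Savin's small perturbation theorem~\cite{Sa}, a comparison in the style of the $P$-function method~\cite{Sp},
and a selection of points similar to the doubling argument of~\cite{PQS}.
The argument differs from that of Cheng and Yau, whose curvature estimate needs no hypothesis on the solution.
By Remark~\ref{rem1}(a), no such unconditional rigidity holds for \eqref{main}.

\medskip

Lorentz invariance can be replaced by Galilean invariance. As an illustration, consider the first-order mean field game system
of Lasry and Lions~\cite{LL}:
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tw+\frac12|\nabla w|^2=f(\rho)&\text{in }\R^{1+n},\\[1mm]
\partial_t\rho-\dv(\rho\nabla w)=0&\text{in }\R^{1+n},
\end{cases}
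\end{equation}
where $f\in C^\infty(0,\infty)$ and $f'>0$.

\begin{thm}\label{thm2}
Let $w\in C^2(\R^{1+n})$ and $0<\rho\in C^1(\R^{1+n})$ solve \eqref{mfg}.
If $\rho$ is bounded on $[-T,T]\times\R^n$ for each $T>0$, then $\rho$ is constant and $w$ is affine.
\end{thm}

\begin{rem}
(a) No growth condition is imposed on $w$ or on $\nabla w$, and $\rho$ need not be bounded away from zero.
The upper bound on $\rho$ cannot be dropped. For $f=\log$, the pair
$$w=tx_1+\tfrac13t^3,\qquad \rho=e^{-x_1-t^2/2}$$
solves \eqref{mfg}.
\smallskip

(b) The reduction of \eqref{mfg} to a single elliptic equation is due to P.-L.~Lions; see~\cite{Mu}.
One step of our proof shows that $(\sup_x\rho)^{-1/n}$ is concave in time. This is related to the displacement
convexity estimates of \cite{GS} and \cite{LS}, which concern compact spatial domains.
\end{rem}

\section{Proofs}

Let $\eta=\diag(1,-1,\dots,-1)$, $e_0=(1,0)$ and $\Box=\partial_t^2-\Delta$. The dot is the Euclidean scalar product,
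matrices carry the operator norm, and $B_r$ is the open Euclidean ball of $\R^{1+n}$ with center $0$ and radius $r$.
Equation \eqref{main} can be written as
\begin{equation}\label{nondiv}
a(Du):D^2u=0,\qquad a(\xi)=(2-p)\frac{\eta\xi\otimes\eta\xi}{\|\xi\|^2}-\eta .
\end{equation}
It is invariant under translations, dilations, time-orientation preserving Lorentz transformations,
and increasing affine changes of $u$. Since $a(e_0)=\diag(1-p,1,\dots,1)$, the matrix $a(\xi)$ is positive definite for all $\xi\in\mathcal C$.
Solutions are thus smooth, by Schauder theory \cite[Chapter~6]{GT}.

The first lemma collects the local consequences of the Bochner identity. Put
$$\theta=1+\frac{1-p}{n}>1.$$

\begin{lem}\label{lemboch}
Let $u$ be a solution of \eqref{nondiv} near a point $X_0$.
\smallskip

(i) We have $a(Du):D^2(L^{3-p})\ge0$, with equality only at points where $D^2u=0$.
Consequently, if $\|Du\|$ has a local minimum at $X_0$, then $u$ is affine near $X_0$.
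\smallskip

(ii) If $\varphi$ is smooth and $\|Du\|^\theta\ge\varphi(u)$ near $X_0$, with equality at $X_0$, then $\varphi''(u(X_0))\le0$.
\end{lem}

The next two lemmas serve for both theorems, so we state them for a general equation
\begin{equation}\label{gen}
A(Dv):D^2v=0,\qquad Dv\in\mathcal O .
\end{equation}
Here $\mathcal O$ is an open neighborhood of $0$ in $\R^{1+n}$, and $A$ is a smooth map from $\mathcal O$ to the positive definite symmetric matrices,
with $A(0)=\diag(\alpha,1,\dots,1)$. We also fix a function $c$ with $0\le c(\omega)\le|\omega|^2$ for $\omega\in\R^n$, $|\omega|\le\frac12$.
For $\delta\ge0$ we consider the pointwise condition
\begin{equation}\tag{$I_\delta$}
\partial_tv+\omega\cdot\nabla v\ge-c(\omega)-\delta\quad\text{for all }|\omega|\le\tfrac12 .
\end{equation}

\begin{lem}\label{lemprop}
Let $K_j\to\infty$. Let $v_j$ be a smooth solution of \eqref{gen} in $B_{K_j}$ which satisfies $(I_{1/K_j})$ at all points where $|v_j|\le1$.
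If $v_j\to0$ uniformly in some neighborhood of the origin, then $v_j\to0$ in $C^2_{\rm loc}(\R^{1+n})$.
\end{lem}

We call the pair $(A,c)$ \emph{rigid} if every smooth solution of \eqref{gen} near $0$, with $Dv(0)=0$ and with $(I_0)$ valid near $0$,
is constant near $0$.

\begin{lem}\label{lemest}
Let $(A,c)$ be rigid, and let $\kappa>0$ be such that $\overline B_{2\kappa}\subset\mathcal O$. There exists $K>1$ with the following property.
Suppose that $v$ is a smooth solution of \eqref{gen} in $B_K$, that $v(0)=0$ and $\partial_tv(0)\le1/K$,
and that $(I_{1/K})$ holds at all points where $|v|\le1$. Then
$$|Dv|\le2\kappa\quad\text{and}\quad|D^2v|\le\kappa\quad\text{in }\overline B_1.$$
\end{lem}

We rely on the following special case of \cite[Theorem~1.1]{Sa}.

\begin{lem}[Savin]\label{lemsavin}
Let $\widetilde A$ be a smooth map from $\R^{1+n}$ to the nonnegative symmetric matrices, with $\widetilde A(0)$ positive definite.
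There exist $c_1,C_1>0$ and $\gamma\in(0,1)$ such that every classical solution of $\widetilde A(Dv):D^2v=0$ in $B_1$
with $|v|\le c_1$ satisfies $\|v\|_{C^{2,\gamma}(B_{1/2})}\le C_1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lemboch}]
Set $g=\|Du\|$, $W=\log g$, $U=\eta Du$ and $Q=DW\cdot\eta DW$. Differentiating $g^2=Du\cdot\eta Du$ and using \eqref{main}, we find
$$g^2DW=(D^2u)U,\qquad \Box u=(2-p)\,U\cdot DW .$$
Next,
\begin{align*}
g^2(\Box W+2Q)=\tfrac12\Box(g^2)&=\tr\bigl[(\eta D^2u)^2\bigr]+U\cdot D\Box u\\
&=\tr\bigl[(\eta D^2u)^2\bigr]+(2-p)\bigl[U\cdot(D^2W)U+g^2Q\bigr].
\end{align*}
In other words,
$$a(Du):D^2W=pQ-g^{-2}\tr\bigl[(\eta D^2u)^2\bigr].$$
After a Lorentz transformation, we may assume that $Du=ge_0$ at the point under consideration.
There we have $u_{tt}=gW_t$ and $\nabla u_t=g\nabla W$. With $S=\sum_{i,j=1}^nu_{x_ix_j}^2$, we obtain
\begin{equation}\label{boch}
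a(Du):D^2W=-(1-p)W_t^2+(2-p)|\nabla W|^2-g^{-2}S .
\end{equation}

(i) Since $L^{3-p}=e^{-(3-p)W}$, identity \eqref{boch} gives
$$a(Du):D^2(L^{3-p})=(3-p)L^{3-p}\Bigl[(1-p)(4-p)W_t^2+|\nabla W|^2+g^{-2}S\Bigr].$$
The right-hand side is nonnegative, and it vanishes only if $D^2u=0$.
If $\|Du\|$ has a local minimum at $X_0$, the strong maximum principle shows that $L$ is constant near $X_0$.
Hence $D^2u=0$ near $X_0$.

(ii) We have $\varphi>0$ near $u(X_0)$. With $\psi=\theta^{-1}\log\varphi$, the function $W-\psi(u)$ has a local minimum at $X_0$.
At this point, in the above frame,
$$W_t=g\psi',\qquad\nabla W=0,\qquad a(Du):D^2W\ge(1-p)g^2\psi'' .$$
By \eqref{nondiv}, $\Delta u=-(1-p)u_{tt}=-(1-p)g^2\psi'$, so that $S\ge(1-p)^2g^4(\psi')^2/n$.
Inserting these relations into \eqref{boch}, we get $\psi''+\theta(\psi')^2\le0$, which means that $\varphi''\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemprop}]
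Let $\bar v_j=\max\{-1,\min\{v_j,1\}\}$. Consider two points $(t_1,x_1)$ and $(t_2,x_2)$ of $B_{K_j}$ with $t_2>t_1$, such that
$\omega=(x_2-x_1)/(t_2-t_1)$ satisfies $|\omega|\le\frac12$. On the segment joining them, $\bar v_j$ is Lipschitz, and its derivative in the direction $(1,\omega)$
is almost everywhere at least $-|\omega|^2-1/K_j$. Therefore
\begin{equation}\label{mono}
\bar v_j(t_2,x_2)\ge\bar v_j(t_1,x_1)-\frac{|x_2-x_1|^2}{t_2-t_1}-\frac{t_2-t_1}{K_j}.
\end{equation}
Fix $r\in(0,1)$ such that $v_j\to0$ uniformly on $\{|t|\le r,\ |x|\le r\}$. We claim that
\begin{equation}\label{claim}
\limsup_{j\to\infty}\ \min_{|x|\le r}v_j(T,x)\le0\quad\text{for each }T>r .
\end{equation}

Suppose instead that $v_j(T,x)\ge\delta>0$ for all $|x|\le r$, along a subsequence.
Let $\Sigma=\{-r\le t\le T,\ |x|\le r\}$. By \eqref{mono} with $x_1=x_2$ and $t_1=-r$, we have $v_j\ge-o(1)$ uniformly in $\Sigma$.
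Define
$$\beta=e^{\lambda t}z^2-e^{-\lambda r},\qquad z=1-\frac{|x|^2}{r^2}.$$
If $\lambda$ is large, then
$$A(0):D^2\beta=e^{\lambda t}\Bigl[\alpha\lambda^2z^2+r^{-2}\bigl(8-(4n+8)z\bigr)\Bigr]>0\quad\text{in }\Sigma .$$
We can thus fix $\sigma>0$ so small that
$$\sigma\beta\le\delta,\qquad\sigma D\beta\in\mathcal O,\qquad A(\sigma D\beta):D^2\beta>0\quad\text{in }\Sigma .$$
The function $v_j-\sigma\beta$ has no local minimum in the interior of $\Sigma$. Indeed, at such a point we would have $Dv_j=\sigma D\beta$
and $D^2v_j\ge\sigma D^2\beta$, contrary to \eqref{gen}. On the face $\{t=T\}$ this function is nonnegative.
On the rest of $\partial\Sigma$ we have $\beta\le0$, so it is at least $-o(1)$ there. It follows that
$$v_j(0)\ge\sigma(1-e^{-\lambda r})-o(1),$$
which contradicts $v_j(0)\to0$. This proves \eqref{claim}.

Now let $R>0$ and $T\ge3R+2$. By \eqref{claim}, there are points $y_j$ with $|y_j|\le r$ and $\limsup_j\bar v_j(T,y_j)\le0$.
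We may apply \eqref{mono} with any $(t_1,x_1)\in B_R$ and with $(t_2,x_2)=(T,y_j)$. This yields
$$\limsup_{j\to\infty}\ \sup_{B_R}\bar v_j\le\frac{(R+1)^2}{T-R}.$$
Since $T$ is arbitrarily large, the left-hand side is nonpositive.
The functions $-v_j(-X)$ satisfy the same hypotheses as $v_j$, which gives the opposite bound.
Hence $v_j\to0$ locally uniformly in $\R^{1+n}$.

Finally, take $\zeta\in C_c^\infty(\mathcal O)$ with $\zeta\ge0$ and $\zeta(0)=1$, and extend $\widetilde A=\zeta A$ by zero.
Then $\widetilde A(Dv_j):D^2v_j=0$. Applying Lemma~\ref{lemsavin} on unit balls, we see that on each compact set the $v_j$ are bounded in $C^{2,\gamma}$
for large $j$. They therefore converge to $0$ in $C^2_{\rm loc}(\R^{1+n})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemest}]
Assume that the statement fails for every integer $K=j\ge2$, and let $v_j$ be a counterexample.
Condition $(I_{1/j})$ holds at the origin. Taking $\omega=0$, and then $\omega$ of length $\tau\le\frac12$ opposite to $\nabla v_j(0)$, we obtain
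$$|\partial_tv_j(0)|\le\frac1j,\qquad|\nabla v_j(0)|\le\tau+\frac2{j\tau}.$$
Thus $Dv_j(0)\to0$. For large $j$, the asserted bound on the Hessian would then imply the one on the gradient, so it must fail.
By continuity, there exists $r_j\in(0,1)$ such that
$$r_j\max_{\overline B_{r_j}}|D^2v_j|=\kappa .$$
Since $r_j<1$, the functions $\tilde v_j(X)=r_j^{-1}v_j(r_jX)$ satisfy the same hypotheses in $B_j$. Moreover,
\begin{equation}\label{norm}
\max_{\overline B_1}|D^2\tilde v_j|=\kappa,\qquad\max_{\overline B_1}|D\tilde v_j|\le2\kappa .
\end{equation}
The coefficients $A(D\tilde v_j)$ are therefore uniformly elliptic and uniformly Lipschitz in $B_1$.
By the Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}(B_1)$ to a solution $v$ of \eqref{gen}.
This limit satisfies $v(0)=0$ and $Dv(0)=0$, as well as $(I_0)$ near $0$. By rigidity, $v$ vanishes near $0$.
Lemma~\ref{lemprop} now shows that $D^2\tilde v_j\to0$ uniformly on $\overline B_1$, which contradicts \eqref{norm}.
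\end{proof}

In the proofs of both theorems we use an elementary fact. Let $\mu$ be a real lower semicontinuous function on an open interval,
and suppose that $\mu$ is not concave. Then there exist a point $s_0$ and a quadratic polynomial $\varphi$ such that
\begin{equation}\label{touch}
\varphi\le\mu\ \text{ near }s_0,\qquad\varphi(s_0)=\mu(s_0),\qquad\varphi''>0 .
\end{equation}
Indeed, there are $s_1<s_2$ and an affine function $\ell$ that agrees with $\mu$ at $s_1$ and $s_2$ and exceeds $\mu$ somewhere in between.
For small $\tau>0$, the function $\mu(s)-\ell(s)-\tau(s-s_1)(s-s_2)$ attains a negative minimum over $[s_1,s_2]$,
necessarily at an interior point $s_0$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1. An estimate in moving frames.}
Let $\Hy=\{V\in\mathcal C:\ \|V\|=1\}$. The reverse Cauchy--Schwarz inequality states that
\begin{equation}\label{rcs}
V\cdot\xi\ge\|\xi\|\quad\text{for }V\in\Hy,\ \xi\in\mathcal C,
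\end{equation}
with equality for $V=\eta\xi/\|\xi\|$. For $V\in\Hy$, let $\Lambda_V$ be the pure boost with $\Lambda_Ve_0=V$.
It is a symmetric matrix, and $|\Lambda_V^{\pm1}|\le2V_0$.

We apply Lemma~\ref{lemest} with
$$\mathcal O=\mathcal C-e_0,\qquad A(\xi)=a(e_0+\xi),\qquad c(\omega)=1-\sqrt{1-|\omega|^2},\qquad\kappa=\tfrac14 .$$
The solutions of \eqref{gen} are then the functions $v=\tilde u-t$, where $\tilde u$ solves \eqref{nondiv}.
This pair $(A,c)$ is rigid. To check it, suppose that $Dv(0)=0$ and that $(I_0)$ holds near $0$.
Near $0$ we may choose $\omega=-\nabla\tilde u/\partial_t\tilde u$, and $(I_0)$ becomes $\|D\tilde u\|\ge1$.
Equality holds at the origin, so Lemma~\ref{lemboch}(i) gives $Dv=0$ near $0$.
Let $K=K(n,p)$ be the constant provided by Lemma~\ref{lemest}.

Given $X_*\in\R^{1+n}$, $V_*\in\Hy$ and $r>0$, we set
\begin{equation}\label{resc}
\tilde u(Y)=\frac{u(X_*+r\Lambda_{V_*}Y)-u(X_*)}{r\sigma},\qquad\sigma=V_*\cdot Du(X_*)>0 .
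\end{equation}
This is a solution of \eqref{main} with $\tilde u(0)=0$ and $\partial_t\tilde u(0)=1$. Assume that
\begin{equation}\label{hyp}
\begin{gathered}
(\Lambda_{V_*}Z)\cdot Du(X_*+r\Lambda_{V_*}Y)\ge\Bigl(1-\frac1K\Bigr)\sigma\\
\text{whenever }\ Z\in\Hy,\quad Z_0\le2,\quad Y\in B_K,\quad|\tilde u(Y)|\le K+1 .
\end{gathered}
\end{equation}
The left-hand side equals $\sigma Z\cdot D\tilde u(Y)$. Taking $Z=(1,\omega)/\sqrt{1-|\omega|^2}$, we see that $v=\tilde u-t$ satisfies
$(I_{1/K})$ at all points of $B_K$ where $|v|\le1$. Hence \eqref{hyp} implies
\begin{equation}\label{concl}
|D\tilde u-e_0|\le\tfrac12,\qquad|D^2\tilde u|\le\tfrac14\quad\text{in }\overline B_1 .
\end{equation}

\smallskip
\emph{Step 2. Proof under assumption (ii).}
Define $\eps>0$ by
$$(64+4K)^{-3\eps}=1-\frac1K,$$
and let
$$d(X,V)=|\Lambda_V^{-1}X|+V_0^3\ge1,\qquad(X,V)\in\R^{1+n}\times\Hy .$$
We have $1+|X|\le3\,d(X,V)^2$, and the sublevel sets of $d$ are compact. For $R\ge1$, consider
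$$\Theta(X,V)=\bigl(R+d(X,V)\bigr)^{3\eps}\,V\cdot Du(X).$$
By \eqref{rcs} and (ii), $\Theta\ge C^{-1}3^{-\eps}d^{\,\eps}$. Thus $\Theta$ attains its minimum at some pair $(X_*,V_*)$.
We use \eqref{resc} with this pair and with
$$r=R+d(X_*,V_*),$$
and we write $\Lambda=\Lambda_{V_*}$. Since $r\ge R+1$, the inequality $\Theta(X_*,V_*)\le\Theta(0,e_0)$ gives
\begin{equation}\label{sigma}
\sigma\le\partial_tu(0).
\end{equation}

Let $Y\in B_K$ and $Z\in\Hy$ with $Z_0\le2$, and put $X=X_*+r\Lambda Y$ and $V=\Lambda Z$. Then $V_0=V_*\cdot Z\le4(V_*)_0$.
The transformations $\Lambda_V$ and $\Lambda\Lambda_Z$ both map $e_0$ to $V$, so they differ by a spatial rotation. Consequently,
$$|\Lambda_V^{-1}X|=|\Lambda_Z^{-1}\Lambda^{-1}X|\le4\bigl(|\Lambda^{-1}X_*|+Kr\bigr).$$
It follows that $R+d(X,V)\le(64+4K)r$. The minimality of $\Theta(X_*,V_*)$ then yields
$$V\cdot Du(X)\ge(64+4K)^{-3\eps}\sigma,$$
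which is \eqref{hyp}. Hence \eqref{concl} holds.

The origin $X=0$ corresponds to $Y_0=-r^{-1}\Lambda^{-1}X_*$, which lies in $\overline B_1$. Moreover,
$D^2\tilde u(Y_0)=(r/\sigma)\,\Lambda\,D^2u(0)\,\Lambda$. Using \eqref{concl}, \eqref{sigma} and $(V_*)_0^3\le r$, we get
$$|D^2u(0)|\le\frac{\sigma}{4r}\,|\Lambda^{-1}|^2\le\frac{\sigma\,(V_*)_0^2}{r}\le\partial_tu(0)\,R^{-1/3}.$$
Letting $R\to\infty$, we obtain $D^2u(0)=0$. Assumption (ii) is preserved by translations, up to a change of $C$, so $u$ is affine.

\smallskip
\emph{Step 3. A concavity property under assumption (i).}
The range $I$ of $u$ is an open interval. For $s\in I$, let
$$m(s)=\lim_{\delta\to0^+}\ \inf\bigl\{\|Du(X)\|:\ |u(X)-s|<\delta\bigr\}.$$
This function is finite and lower semicontinuous, and $\|Du\|\ge m(u)$ in $\R^{1+n}$. By (i), it is positive.
We claim that $m^\theta$ is concave.

If not, take $s_0$ and $\varphi$ as in \eqref{touch}, with $\mu=m^\theta$. Set $m_0=m(s_0)$, and choose points $X_j$ such that
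$$u(X_j)\to s_0,\qquad\sigma_j:=\|Du(X_j)\|\to m_0 .$$
Fix $\delta>0$ such that $[s_0-\delta,s_0+\delta]\subset I$ and $m\ge(1-\frac1{2K})m_0$ on this interval.
Then fix $r>0$ with $(K+1)rm_0<\delta$. Let $\tilde u_j$ be given by \eqref{resc}, with $X_*=X_j$ and $V_*=V_j:=\eta Du(X_j)/\sigma_j$,
so that $\sigma=\sigma_j$.

For large $j$, the inequality $|\tilde u_j(Y)|\le K+1$ implies that $|u-s_0|\le\delta$ at the corresponding point $X_j+r\Lambda_{V_j}Y$.
In view of \eqref{rcs}, condition \eqref{hyp} is satisfied for large $j$, and so $\tilde u_j$ satisfies \eqref{concl}.
By the Schauder estimates, a subsequence of the functions
$$Y\mapsto u(X_j+\Lambda_{V_j}Y)$$
converges in $C^\infty_{\rm loc}(B_r)$ to a solution $u_\infty$ of \eqref{nondiv}, with $u_\infty(0)=s_0$ and $\|Du_\infty(0)\|=m_0$.
Wherever $u$ is close to $s_0$, we have $\|Du\|^\theta\ge m(u)^\theta\ge\varphi(u)$. This inequality is Lorentz invariant and passes to the limit.
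Thus $\|Du_\infty\|^\theta\ge\varphi(u_\infty)$ near $0$, with equality at $0$.
Since $\varphi''>0$, this contradicts Lemma~\ref{lemboch}(ii). The claim is proved.

\smallskip
\emph{Step 4. Conclusion under assumption (i).}
Suppose that $b=\sup I$ is finite. As $m^\theta$ is positive and concave, there is $c_0>0$ such that
$m(s)\ge c_0(b-s)^{1/\theta}$ for $u(0)\le s<b$. The positive function $h(t)=b-u(t,0)$ then satisfies
$$h'(t)\le-\|Du(t,0)\|\le-c_0\,h(t)^{1/\theta}\quad\text{for all }t\ge0 .$$
This is impossible, because $\theta>1$. Hence $\sup I=\infty$. The same argument applied to $-u(-X)$ gives $\inf I=-\infty$.
A positive concave function on $\R$ is constant, so $m$ is constant and $L$ is bounded. By Step~2, $u$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\chi(\rho)=\rho f'(\rho)>0$, $z=\log\rho$ and $\mathcal D=\partial_t-\nabla w\cdot\nabla$.
The second equation in \eqref{mfg} reads $\mathcal Dz=\Delta w$. If $\rho$ is defined by the first equation, then the second is equivalent to
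\begin{equation}\label{lions}
w_{tt}-2\nabla w\cdot\nabla w_t+\nabla w\cdot(\nabla^2w)\nabla w+\chi(\rho)\Delta w=0 .
\end{equation}
This equation is elliptic, so $w$ and $\rho$ are smooth. Taking the Laplacian of the first equation in \eqref{mfg}, we obtain
\begin{equation}\label{boch2}
\mathcal D^2z+\dv\bigl(\chi(\rho)\nabla z\bigr)=\sum_{i,j=1}^nw_{x_ix_j}^2\ge\frac1n(\mathcal Dz)^2 .
\end{equation}
We regard the left-hand side as a linear elliptic operator, with no zero-order term, acting on $z$.
This gives the two counterparts of Lemma~\ref{lemboch}.
\smallskip

(a) If $\rho$ has a local maximum, then $w$ is affine near that point. Indeed, $z$ is locally constant by the strong maximum principle,
and \eqref{boch2} gives $\nabla^2w=0$. Differentiating the first equation in \eqref{mfg} then yields $\nabla w_t=0$ and $w_{tt}=0$.
\smallskip

(b) If $\varphi$ is smooth and $\rho^{-1/n}\ge\varphi(t)$ near a point, with equality at that point, then $\varphi''\le0$ there.
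Indeed, with $\psi=-n\log\varphi$, the function $z-\psi(t)$ has a local maximum. Hence \eqref{boch2} gives $\psi''\ge(\psi')^2/n$, that is, $\varphi''\le0$.
\smallskip

Fix $\rho_0>0$ and put $v=w+f(\rho_0)t$. After division by $\chi(\rho_0)$, equation \eqref{lions} takes the form \eqref{gen}, with
$$\mathcal O=\bigl\{\xi:\ f(\rho_0)-\xi_0+\tfrac12|\xi'|^2\in f\bigl((0,\infty)\bigr)\bigr\}.$$
We take $c(\omega)=\frac12|\omega|^2$ and note that
\begin{equation}\label{square}
\partial_tv+\omega\cdot\nabla v+c(\omega)=\tfrac12|\nabla v+\omega|^2+f(\rho_0)-f(\rho).
\end{equation}
Thus $(I_\delta)$ holds wherever $f(\rho)\le f(\rho_0)+\delta$. Conversely, $(I_0)$ implies $\rho\le\rho_0$ wherever $|\nabla v|\le\frac12$.
By (a), the pair $(A,c)$ is rigid. Let $\kappa$ and $K$ be as in Lemma~\ref{lemest}; they depend on $\rho_0$.

Given $X_*=(t_*,x_*)$, set $\xi=\nabla w(X_*)$ and
\begin{align*}
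w_*(t,x)&=w(t_*+t,\,x_*+x-t\xi)-w(X_*)-\xi\cdot x+\tfrac12|\xi|^2t,\\
\rho_*(t,x)&=\rho(t_*+t,\,x_*+x-t\xi).
\end{align*}
This pair solves \eqref{mfg}, with $w_*(0)=0$ and $\nabla w_*(0)=0$. Suppose that, for some $r>0$,
\begin{equation}\label{hyp2}
f(\rho(X_*))\ge f(\rho_0)-\frac1K,\qquad f(\rho)\le f(\rho_0)+\frac1K\ \text{ in }\{|t-t_*|\le Kr\}.
\end{equation}
By \eqref{square}, Lemma~\ref{lemest} applies to $r^{-1}w_*(rX)+f(\rho_0)t$. We obtain
\begin{equation}\label{concl2}
|Dw_*+f(\rho_0)e_0|\le2\kappa,\qquad|D^2w_*|\le\kappa/r\quad\text{in }\overline B_r .
\end{equation}

Now define
$$M(s)=\lim_{\delta\to0^+}\ \sup\bigl\{\rho(t,x):\ |t-s|<\delta,\ x\in\R^n\bigr\}.$$
This function is positive, finite and upper semicontinuous. Suppose that $\mu=M^{-1/n}$ is not concave, and take $s_0$ and $\varphi$ as in \eqref{touch}.
Let $\rho_0=M(s_0)$, and choose $X_j=(t_j,x_j)$ with $t_j\to s_0$ and $\rho(X_j)\to\rho_0$.
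For a small fixed $r$ and all large $j$, condition \eqref{hyp2} holds with $X_*=X_j$.
By \eqref{concl2} and the Schauder estimates, a subsequence of the corresponding pairs $(w_*,\rho_*)$ converges in $C^\infty_{\rm loc}(B_r)$
to a solution $(w_\infty,\rho_\infty)$ of \eqref{mfg} in $B_r$ with $\rho_\infty>0$.
It satisfies $\rho_\infty^{-1/n}\ge\varphi(s_0+t)$ near $0$, with equality at $0$. This contradicts (b).

Thus $\mu$ is positive and concave on $\R$, hence constant. In particular, $\rho$ is bounded.
Finally, take $\rho_0=\sup\rho$, and fix $X_*$ with $f(\rho(X_*))\ge f(\rho_0)-1/K$.
Then \eqref{hyp2} holds for every $r>0$. Letting $r\to\infty$ in \eqref{concl2}, we find that $w_*$ is affine.
Therefore $w$ is affine and $\rho$ is constant.
\end{proof}

\end{document}
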